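\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}

\title{A singular value approach to the finite field restriction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be any finite field in which $-1$ is not a square. We give a short, self-contained proof that the Fourier extension operator for the paraboloid in $F^3$ is bounded from $L^2$ to $L^r$, with norm at most $2^{3/10}$, for all $r\ge\frac{10}{3}$. This contains Lewko's ranges $r>\frac{176}{51}$ and $r>\frac{10}{3}$, which were obtained in prime fields from incidence theorems. We use no incidence theorem and no dyadic decomposition. Instead we regard a function on $F^2$ as a matrix in each orthogonal frame, and bound its largest singular value by the $L^4$ estimate for the parabola. We also observe that the method gives the conjectured restriction bound for sets of at most $|F|^2$ points.
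\end{abstract}

\maketitle

\section{Introduction}

Mockenhaupt and Tao \cite{MT} posed the Fourier restriction problem in vector spaces over finite fields. Its three-dimensional case has served ever since as a test for progress in finite field incidence geometry. The purpose of this paper is to show that the known $L^2$ estimates in that case can be reached by linear algebra and H\"older's inequality.

Let $F$ be a field with $q$ elements, $q$ odd, and fix a nontrivial additive character $e$ of $F$. Give the paraboloid
\[
P_3=\{(\xi,\xi\cdot\xi):\xi\in F^2\}\subset F^3
\]
the uniform probability measure $d\sigma$, and give $F^3$ counting measure. We identify functions on $P_3$ with functions of $\xi\in F^2$. The extension operator is then
\[
(fd\sigma)^\vee(x,t)=q^{-2}\sum_{\xi\in F^2}f(\xi)\,e(x\cdot\xi+t\,\xi\cdot\xi),\qquad (x,t)\in F^2\times F,
\]
and $R^*(2\to r)$ denotes its norm from $L^2(P_3,d\sigma)$ to $L^r(F^3)$. The problem is to bound this norm independently of $q$.

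If $-1$ is a square, then $P_3$ contains lines and such a bound holds only for $r\ge4$. If $-1$ is not a square, the conjectured range is $r\ge3$, and the range $r>\frac{18}{5}=3.6$ was established in \cite{MT}. Lewko \cite{LewN} was the first to go below $\frac{18}{5}$. For prime fields the exponent then fell to $\frac{68}{19}\approx3.579$ in work of Stevens and de Zeeuw \cite{SD}, to $\frac{32}{9}\approx3.556$ in work of Rudnev and Shkredov \cite{RS}, and to $\frac{188}{53}\approx3.547$ in \cite{LewRect}. Lewko's bilinear method \cite{LewI}, in its corrected form, gives $r>\frac{32}{9}$ without assuming that $q$ is prime. By adding several incidence theorems to that method he obtained $r>\frac{176}{51}\approx3.451$ in prime fields \cite[Theorem 1.1]{LewII}. Most recently he reached $r>\frac{10}{3}$, again in prime fields, as an application of a sharp Szemer\'edi--Trotter theorem \cite{LewST}. A similar incidence theorem, with several of the same applications, was found independently by Miao and Xie \cite{MX}; Yu \cite{Yu} compares the two proofs.

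There have thus been two routes to the range $r>\frac{176}{51}$. The original one regularizes the horizontal slices of a set, counts trapezoids and rectangles in them, and optimizes over seven ranges of cardinality. The newer one is shorter. It proves the Szemer\'edi--Trotter theorem by the polynomial method, deduces a bound for the number of rectangles in a planar set, and converts that bound into an estimate for functions. Both discard the phases before counting, and both must then exclude configurations that resemble subfields. By keeping the phases for one more step we avoid these counting problems altogether, and obtain the following.

\begin{theorem}\label{thm:main}
Let $F$ be any finite field in which $-1$ is not a square. Then
\[
R^*(2\to r)\le2^{3/10}\qquad\text{for every }r\ge\frac{10}{3}.
\]
\end{theorem}

Since $\frac{10}{3}<\frac{176}{51}$, this contains \cite[Theorem 1.1]{LewII}. To our knowledge the endpoint $r=\frac{10}{3}$ is new, as is the range $\frac{10}{3}\le r\le\frac{32}{9}$ for general finite fields. The separate six-dimensional result of \cite{LewII} is not considered here.

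The proof has three steps. The fourth moment of $(fd\sigma)^\vee$ is a sum over rectangles, and the rectangles with sides in a given pair of directions contribute the sum of the fourth powers of the singular values of a matrix built from $f$. The largest singular value is found by testing $f$ against a tensor product, whose extension is a product of two extensions from the parabola. This leads to a fourth moment inequality, Proposition \ref{prop:fourth}, which we apply to an extremizer. The only fact about incidences that we need is that two points determine a line.

Several of the ingredients are familiar, although we prove them all. The $L^4$ estimate for the parabola, and the link between the fourth moment and right angles, are from \cite{MT}; see \cite{RS,LewRect} for rectangles. Sorting pairs of points by direction is central to \cite{LewI,LewII}, the closest earlier work, and our quantity $S(\theta)$ is a weighted version of the pair count $E_\theta$ of \cite{LewII}. We sum it over $\theta$ as in C\'ordoba's $L^2$ argument \cite{Cor}. Counting four-cycles by a trace is standard in graph theory \cite{CGW}, and the Euler--Lagrange equation of an extremizer is a standard tool in sharp restriction theory \cite{CQ}. What appears to be new is the use of singular values to pass from the paraboloid to the parabola.

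In the last section, which is not needed for Theorem \ref{thm:main}, we apply the same argument to bounded functions supported on a set. This gives the conjectured bound for sets of size at most $q^2$, and shows where the exponent $\frac{10}{3}$ comes from.

\section{Background and notation}\label{sec:background}

From now on $-1$ is not a square in $F$. Norms $\|\cdot\|_s$ and inner products $\langle f,h\rangle=\sum f\overline h$ are taken with counting measure, and $X\lesssim Y$ means that $X\le CY$ with $C$ absolute. For $g:F^3\to\C$ we write $g_t(x)=g(x,t)$ for the slice at height $t$.

A direction is a one-dimensional subspace $\theta\subset F^2$. There are $q+1$ directions, and $\theta\mapsto\theta^\perp$ permutes them. Because $-1$ is not a square, $a\cdot a\ne0$ for every nonzero $a\in F^2$. Hence the dot product is nondegenerate on each direction, and
\begin{equation}\label{eq:frame}
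F^2=\theta\oplus\theta^\perp\qquad\text{for every }\theta.
\end{equation}

Let $V$ be either $F^2$ or a direction. For $\phi:V\to\C$ define
\[
E_V\phi(x,t)=|V|^{-1/2}\sum_{\xi\in V}\phi(\xi)\,e(x\cdot\xi+t\,\xi\cdot\xi),\qquad(x,t)\in V\times F.
\]
We abbreviate $E_{F^2}$ to $E$, and write $E^*$ for its adjoint. Since $Ef=q(fd\sigma)^\vee$ and $\|f\|_2=q\|f\|_{L^2(P_3,d\sigma)}$, we have
\begin{equation}\label{eq:norm}
R^*(2\to r)=\max_{\|f\|_2=1}\|Ef\|_r.
\end{equation}
The maximum is attained because the unit sphere is compact. Plancherel's theorem on $V$ gives
\begin{equation}\label{eq:mass}
\sum_{x\in V}|E_V\phi(x,t)|^2=\|\phi\|_2^2\qquad\text{for every }t\in F.
\end{equation}
We also need the usual formula for the fourth moment.

\begin{lemma}\label{lem:rect}
For every $\phi:V\to\C$,
\begin{equation}\label{eq:rect}
\|E_V\phi\|_4^4=\frac{q}{|V|}\sum_{\substack{a,b\in V\\a\cdot b=0}}\ \sum_{\xi\in V}\phi(\xi)\,\overline{\phi(\xi+a)}\,\phi(\xi+a+b)\,\overline{\phi(\xi+b)}.
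\end{equation}
In particular, if $\theta$ is a direction and $\phi:\theta\to\C$, then
\begin{equation}\label{eq:parabola}
\|E_\theta\phi\|_4^4\le2\|\phi\|_2^4.
\end{equation}
\end{lemma}

\begin{proof}
Expand the fourth power, which carries the factor $|V|^{-2}$. The sum over $x$ gives a factor $|V|$ and retains the quadruples of the form $(\xi,\xi+a,\xi+a+b,\xi+b)$. For such a quadruple the coefficient of $t$ in the phase is $2a\cdot b$, so the sum over $t$ gives a factor $q$ and retains those with $a\cdot b=0$. This is \eqref{eq:rect}. If $V=\theta$, then $|V|=q$, and $a\cdot b=0$ means that $a=0$ or $b=0$. The right side of \eqref{eq:rect} then equals $2\|\phi\|_2^4-\|\phi\|_4^4$.
\end{proof}

Finally, let $M$ be a complex matrix with singular values $s_1\ge s_2\ge\cdots$, so that its operator norm is $\|M\|=s_1$. Then
\begin{equation}\label{eq:singular}
\tr(MM^*MM^*)=\sum_is_i^4\le s_1^2\sum_is_i^2=\|M\|^2\sum_{\alpha,\beta}|M(\alpha,\beta)|^2.
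\end{equation}

\section{The fourth moment estimate}\label{sec:fourth}

By \eqref{eq:frame}, each direction $\theta$ arranges the values of a function $f:F^2\to\C$ into a $q\times q$ matrix
\[
M_\theta(\alpha,\beta)=f(\alpha+\beta),\qquad\alpha\in\theta,\quad\beta\in\theta^\perp.
\]
The norms of these matrices control the fourth moment of $Ef$.

\begin{lemma}\label{lem:matrix}
For every $f:F^2\to\C$,
\[
\|Ef\|_4^4\le q^{-1}\|f\|_2^2\sum_\theta\|M_\theta\|^2.
\]
\end{lemma}

\begin{proof}
We have
\[
\tr(M_\theta M_\theta^*M_\theta M_\theta^*)=\sum_{\alpha,\alpha'\in\theta}\ \sum_{\beta,\beta'\in\theta^\perp}f(\alpha+\beta)\,\overline{f(\alpha'+\beta)}\,f(\alpha'+\beta')\,\overline{f(\alpha+\beta')}.
\]
Setting $\xi=\alpha+\beta$, $a=\alpha'-\alpha$ and $b=\beta'-\beta$, we recognize the part of the sum in \eqref{eq:rect}, for $V=F^2$, in which $(a,b)\in\theta\times\theta^\perp$. A pair $(a,b)\ne(0,0)$ with $a\cdot b=0$ lies in $\theta\times\theta^\perp$ for exactly one $\theta$. The pair $(0,0)$ occurs for all $q+1$ directions, and contributes $\|f\|_4^4$ each time. Therefore
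\[
\sum_\theta\tr(M_\theta M_\theta^*M_\theta M_\theta^*)=q\|Ef\|_4^4+q\|f\|_4^4\ge q\|Ef\|_4^4.
\]
Now apply \eqref{eq:singular}, noting that $\sum_{\alpha,\beta}|M_\theta(\alpha,\beta)|^2=\|f\|_2^2$.
\end{proof}

We next bound the matrix norms when $f=E^*g$. This is the main step. It gains because \eqref{eq:parabola} controls all $q$ heights at once, with the constant $2$.

\begin{lemma}\label{lem:tensor}
Let $g:F^3\to\C$, and let $M_\theta$ be the matrices of $f=E^*g$. Then
\[
\sum_\theta\|M_\theta\|^2\le2q\|g\|_2^2+2\sum_t\|g_t\|_1^2.
\]
\end{lemma}

\begin{proof}
Fix $\theta$. Choose unit vectors $\phi:\theta\to\C$ and $\psi:\theta^\perp\to\C$ with $\|M_\theta\|=|\langle f,h\rangle|$, where $h(\alpha+\beta)=\phi(\alpha)\psi(\beta)$. Put $v=E_\theta\phi$ and $w=E_{\theta^\perp}\psi$. Since $\theta$ and $\theta^\perp$ are orthogonal, the extension of $h$ factors:
\[
Eh(y+z,t)=v(y,t)\,w(z,t),\qquad y\in\theta,\quad z\in\theta^\perp.
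\]
As $\langle f,h\rangle=\langle g,Eh\rangle$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:two-factors}
\|M_\theta\|^2\le\Big(\sum_{y,z,t}|g(y+z,t)|\,|v(y,t)|^2\Big)\Big(\sum_{y,z,t}|g(y+z,t)|\,|w(z,t)|^2\Big).
\end{equation}
Define
\[
S(\theta)=\sum_t\sum_{\ell\parallel\theta}\Big(\sum_{x\in\ell}|g(x,t)|\Big)^2,
\]
where $\ell$ runs over the $q$ lines of $F^2$ parallel to $\theta$. In the first factor of \eqref{eq:two-factors}, sum over $z$ and then apply Cauchy--Schwarz in $(y,t)$. By \eqref{eq:parabola}, that factor is at most
\[
\|v\|_4^2\,S(\theta^\perp)^{1/2}\le\big(2S(\theta^\perp)\big)^{1/2}.
\]
In the same way the second factor is at most $(2S(\theta))^{1/2}$. Hence $\|M_\theta\|^2\le S(\theta)+S(\theta^\perp)$, and so $\sum_\theta\|M_\theta\|^2\le2\sum_\theta S(\theta)$. To finish, expand the square in $S(\theta)$. Two distinct points lie on one line and a single point lies on $q+1$ lines, so
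\begin{equation}\label{eq:pairs}
\sum_\theta S(\theta)=q\|g\|_2^2+\sum_t\|g_t\|_1^2.\qedhere
\end{equation}
\end{proof}

Combining the two lemmas gives the inequality we need.

\begin{proposition}\label{prop:fourth}
For every $g:F^3\to\C$,
\begin{equation}\label{eq:fourth}
\|EE^*g\|_4^4\le2\|E^*g\|_2^2\Big(\|g\|_2^2+q^{-1}\sum_t\|g_t\|_1^2\Big).
\end{equation}
\end{proposition}

\section{The extension estimate}\label{sec:extension}

We now prove Theorem \ref{thm:main}. Norms with respect to counting measure decrease as $r$ increases, so it suffices to treat $r=\frac{10}{3}$. Let $f$ be a unit vector attaining the maximum in \eqref{eq:norm}, and set
\[
u=Ef,\qquad g=|u|^{4/3}u,\qquad A=\sum_{x,t}|u(x,t)|^{10/3},\qquad X=\sum_{x,t}|u(x,t)|^4.
\]
Then $A,X>0$ and $R^*(2\to\frac{10}{3})=A^{3/10}$. We must show that $A\le2$.

For every unit vector $h$, H\"older's inequality and the maximality of $f$ give
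\[
|\langle E^*g,h\rangle|\le\|g\|_{10/7}\|Eh\|_{10/3}\le A^{7/10}A^{3/10}=A.
\]
Thus $\|E^*g\|_2\le A$, while $\langle E^*g,f\rangle=\langle g,u\rangle=A$. By the equality case of Cauchy--Schwarz, $E^*g=Af$. Substituting this into \eqref{eq:fourth} and dividing by $A^2$, we obtain
\begin{equation}\label{eq:bootstrap}
A^2X\le2\sum_{x,t}|u(x,t)|^{14/3}+2B,\qquad\text{where}\quad B=q^{-1}\sum_t\Big(\sum_x|u(x,t)|^{7/3}\Big)^2.
\end{equation}

By \eqref{eq:mass}, $|u(\cdot,t)|^2$ is a probability distribution on $F^2$ for each $t$. In particular $|u|\le1$, so $\sum|u|^{14/3}\le X$. Moreover, writing $X_t=\sum_x|u(x,t)|^4$, Jensen's inequality for this distribution gives
\[
\sum_x|u(x,t)|^{2+2s}\le X_t^{\,s}\qquad(0<s\le1).
\]
Take $s=\frac16$ and $s=\frac23$, and use Jensen's inequality again to average over the $q$ values of $t$. This yields
\[
B\le q^{-1}\sum_tX_t^{1/3}\le(X/q)^{1/3},\qquad A\le\sum_tX_t^{2/3}\le q\,(X/q)^{2/3}.
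\]
Multiplying, we find that $AB\le X$. Now \eqref{eq:bootstrap} gives $A^2X\le2X+2X/A$, that is,
\[
A^3\le2A+2.
\]
This forces $A<2$, and Theorem \ref{thm:main} is proved.\qed

\section{An observation on sets of size at most \texorpdfstring{$q^2$}{q squared}}\label{sec:sets}

Write $\widehat g(\eta)=\sum_{x\in F^3}g(x)e(-x\cdot\eta)$, so that $\|\widehat g\|_{L^2(P_3,d\sigma)}=\|E^*g\|_2$. By duality, the conjecture $R^*(2\to3)\lesssim1$ would imply $\|\widehat g\|_{L^2(P_3,d\sigma)}\lesssim|G|^{2/3}$ whenever $|g|\le1_G$. Subtracting the mean in the proof of Lemma \ref{lem:tensor} proves this bound for $|G|\le q^2$.

\begin{proposition}\label{prop:sets}
If $G\subset F^3$ and $|g|\le1_G$, then
\begin{equation}\label{eq:sets}
\|\widehat g\|_{L^2(P_3,d\sigma)}\lesssim|G|^{2/3}+q^{-1/3}|G|^{5/6}.
\end{equation}
\end{proposition}

\begin{proof}
Let $N=|G|$, $f=E^*g$ and $G_t=\{x:(x,t)\in G\}$. With $S(\theta)$ formed from the function $1_G$, put
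\[
D(\theta)=\sum_t\sum_{\ell\parallel\theta}\big(|\ell\cap G_t|-q^{-1}|G_t|\big)^2=S(\theta)-q^{-1}\sum_t|G_t|^2.
\]
By \eqref{eq:pairs}, $\sum_\theta D(\theta)\le qN$. The first factor of \eqref{eq:two-factors} is at most
\[
\sum_{y,t}|v(y,t)|^2\,|(y+\theta^\perp)\cap G_t|\le q^{-1}N+\big(2D(\theta^\perp)\big)^{1/2},
\]
where we used \eqref{eq:mass} for the mean $q^{-1}|G_t|$, and Cauchy--Schwarz with \eqref{eq:parabola} for the deviation from it. The second factor obeys the same bound with $D(\theta)$. Thus $\|M_\theta\|^2\lesssim q^{-2}N^2+D(\theta)+D(\theta^\perp)$, and Lemma \ref{lem:matrix} gives
\[
\|Ef\|_4^4\lesssim\|f\|_2^2\,(N+q^{-2}N^2).
\]
Since $\|f\|_2^2=\langle g,Ef\rangle\le N^{3/4}\|Ef\|_4$, we conclude that $\|f\|_2^6\lesssim N^4+q^{-2}N^5$.
\end{proof}

For larger sets one also has the bound $q^{1/2}|G|^{1/2}$, from \eqref{eq:mass}. It meets \eqref{eq:sets} at $|G|=q^{5/2}$, where both are of size $|G|^{7/10}$, the power dual to $r=\frac{10}{3}$. Any further progress on the conjecture must improve the estimate for sets of about this size, which our argument does not do.

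\section*{Statement on AI usage}

The arguments and the text of this paper were produced by Claude, an AI system. Ideas known to come from earlier work are credited in the introduction.

\end{document}
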